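\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\zl}{\mathbb Z_\ell}
\newcommand{\ql}{\mathbb Q_\ell}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\KH}{\operatorname{KH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}
\title[Cycle conjectures and top unramified cohomology]{Cycle conjectures and the vanishing of top unramified cohomology over $\bar\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

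\begin{abstract}
We show that the Tate, Beilinson and semi-simplicity conjectures over finite fields imply a local-global principle for every function field $K$ of transcendence degree $d\geq 3$ over $\bar\F_p$: for $n$ prime to $p$, no nonzero class in $H^d(K,\Z/n)$ is unramified. More generally, they imply that the top Gersten complex of a smooth projective variety over $\bar\F_p$ is exact except in its last three terms. Under the same conjectures, this determines the prime-to-$p$ torsion of all higher Chow groups of one-cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic closure of a finite field $\F$ of characteristic $p$, and let $\ell$ be a prime other than $p$. We write $\Lambda=\ql/\zl$.

\subsection{Cycle conjectures}
For a smooth projective $\F$-variety $X$, consider the cycle class map
$$
\CH^i(X)\otimes\ql\longrightarrow H^{2i}(X_k,\ql(i))^{\operatorname{Gal}(k/\F)}.
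$$
The Tate conjecture says that it is surjective and the Beilinson conjecture that it is injective. The semi-simplicity conjecture says that Frobenius acts semi-simply on $H^*(X_k,\ql)$. We denote by $(\mathbf C)$ the assertion that all three hold for all smooth projective $\F$-varieties. This assertion does not depend on $\ell$, by \cite[Theorem 2.9]{tate} and \cite[Remark 8.6]{milne86}.

Balkan and Schreieder \cite[Theorem 1.1]{BS} expressed $(\mathbf C)$ through the birational invariants $H^i(F_0X,\ql(j))$, the limits of the $\ell$-adic cohomology of the dense open subsets of $X$. They proved that $(\mathbf C)$ holds if and only if $H^{2i}(F_0\PP^n_k,\ql(i+1))$ has no nonzero Galois invariants for all $i,n\geq2$.

\subsection{Birational invariants with torsion coefficients}
The birational invariants that govern rationality questions and integral properties of cycles have torsion coefficients. For a finitely generated field $K$ over $k$, the unramified cohomology
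$$
H^i_{nr}(K,\Z/\ell^r)\subset H^i(K,\Z/\ell^r)
$$
consists of the classes whose residue vanishes at every divisorial valuation of $K/k$. It is zero if $i$ exceeds the transcendence degree $d$ of $K$. In the top degree $i=d$ it is the $\ell^r$-torsion of the Jacobian for curves and of the Brauer group for surfaces. Over $\mathbb C$ it can be nonzero in every dimension, by Gabber's appendix to \cite{CT02}; see \cite{AS} for other ground fields.

The conjectures in $(\mathbf C)$ concern cycles and cohomology with rational coefficients. We show that they nevertheless determine the top unramified cohomology over $k$ exactly.

\subsection{Main results}
The theorems below are implications; none of the three conjectures is proved here.

\begin{theorem}\label{thm:main}
Assume $(\mathbf C)$. Let $K$ be a finitely generated field of transcendence degree $d\geq3$ over $k$. Then
$$
H^d_{nr}(K,\Z/\ell^r)=0\quad\text{for all }r\geq1 .
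$$
\end{theorem}

There is no restriction on $p$, on $\ell\neq p$, or on the torsion in the cohomology of a model of $K$. The statement is false for $d=1,2$. It is also false for lower degrees: the non-algebraic torsion classes of \cite{CTS} give varieties over $k$ of large dimension with $H^3_{nr}\neq0$. Finally, it is false with $\ql$-coefficients. If $X$ is an ordinary abelian variety of dimension $d$, the Frobenius eigenvalues on $H^d(X,\ql)$ that are $p$-adic units survive in $H^d(F_0X,\ql)$.

\begin{corollary}\label{cor:hasse}
Assume $(\mathbf C)$ and let $K$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item An element of $K^M_d(K)$ is divisible by $\ell^r$ if and only if its tame symbols at all divisorial valuations are.
\item Every nonzero class in $H^d(K,\Z/\ell^r)$ has a nonzero $(d-2)$-fold iterated residue in the Brauer group of the function field of a surface.
\end{enumerate}
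\end{corollary}

Theorem \ref{thm:main} is the first case of an exactness theorem. Let $T$ be a scheme of finite type over $k$, let $T_{(a)}$ be its set of points of dimension $a$, and let $A$ be $\Z/\ell^r$ or $\Lambda$. We write $\KH_a(T,A)$ for the homology of the complex of residue maps
\begin{equation}\label{eq:complex}
\cdots\to\bigoplus_{x\in T_{(a)}}H^a(\kappa(x),A)\to\cdots\to\bigoplus_{x\in T_{(1)}}H^1(\kappa(x),A)\to\bigoplus_{x\in T_{(0)}}A ,
\end{equation}
where the sum over $T_{(a)}$ sits in degree $a$.

\begin{theorem}\label{thm:kato}
Assume $(\mathbf C)$. For every smooth projective variety $X$ over $k$,
$$
\KH_a(X,A)=0\quad\text{for all }a\geq3 .
$$
\end{theorem}

For $a\leq2$, the groups $\KH_a(X,A)$ are known quotients of \'etale homology; see Lemma \ref{lem:KH}. So Theorem \ref{thm:kato} computes all the homology of \eqref{eq:complex}.

The Beilinson--Lichtenbaum theorem identifies motivic cohomology of weight $d-1$ and finite coefficients with \'etale cohomology in degrees at most $d-1$. Under $(\mathbf C)$ this range nearly doubles.

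\begin{corollary}\label{cor:cycles}
Assume $(\mathbf C)$ and let $X$ be a smooth projective variety of dimension $d\geq 1$ over $k$. The map
$$
H^m_M(X,\Z/\ell^r(d-1))\longrightarrow H^m(X,\mu_{\ell^r}^{\otimes d-1})
$$
is bijective for $m\leq2d-3$ and injective for $m=2d-2$. Moreover, for all $j\geq0$,
$$
\CH^{d-1}(X,j)[\ell^\infty]\simeq H^{2d-3-j}(X,\Lambda(d-1)).
$$
\end{corollary}

\subsection{Earlier work}
Colliot-Th\'el\`ene and Kahn \cite{CTK} asked whether $H^3_{nr}$ vanishes for smooth projective threefolds over a finite field, and related this to the cycle conjectures. Parimala and Suresh \cite{PS} treated conic bundles over surfaces. Assuming the Tate conjecture, Schoen proved its integral form for one-cycles over $k$ \cite{schoen98}. He also proved the surjectivity of $\ell$-adic Abel--Jacobi maps in dimension at most four, for $p>2$ and almost all $\ell$ \cite{schoen99}. Degree three is the subject of a recent paper by Scavia and Suzuki \cite{SS}, where the conjectures are used, following Schoen, to pass to products of three curves. In view of these papers we claim no novelty for threefolds. The new content is the vanishing in every dimension and in every degree $a\geq 3$.

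Section \ref{sec:galois} is a variant of Schoen's method of combining large monodromy with the Chebotarev theorem. The use of Honda's theorem in Section \ref{sec:generic} follows Milne \cite{milne94}.

Over a finite field, the analogue of \eqref{eq:complex} is built from the groups $H^{a+1}(\kappa(x))$. Kato \cite{kato} conjectured its exactness in positive degrees, and Kerz and Saito \cite{KS}, building on work of Jannsen and Saito, proved this away from $p$. We borrow from them the induction over a normal crossing divisor and an ample divisor on an alteration. In their setting, the classes of nonzero weight disappear on taking Galois cohomology. Over $k$ these classes are present, and we have to show instead that they become infinitely divisible at the generic point.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and recalls the results that we quote. In Section \ref{sec:galois} we prove, unconditionally, that classes in $H^3$ of a threefold can be approximated $\ell$-adically by Tate classes on open subsets. In Section \ref{sec:generic} we deduce from $(\mathbf C)$ that classes of degree $i$ and weight at most $2i-3$ vanish at the generic point with $\Lambda$-coefficients. In Section \ref{sec:top} we show that, on a suitable affine open subset of an alteration, every unramified class of top degree lifts to a sum of such a class and a Tate class. This proves Theorem \ref{thm:main}. Section \ref{sec:lower} contains the proofs of Theorem \ref{thm:kato} and of the corollaries.

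\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
From now on, varieties are integral and defined over $k$, unless stated otherwise. Finitely many varieties and morphisms are always defined over a finite subfield $\F_q\subset k$, which we enlarge freely. Frobenius means the geometric Frobenius of such a field. An eigenvalue has weight $w$ if all its complex absolute values are $q^{w/2}$. A \emph{Tate class} in $H^i(U,\ql(j))$ is a class fixed by a power of Frobenius. We mostly omit Tate twists from torsion coefficients.

An snc divisor is a strict normal crossing divisor, possibly empty. If $E$ is an snc divisor on a smooth variety $X$, the \emph{strata} of $(X,E)$ are $X$ and the connected components of intersections of components of $E$.

Let $U$ be a smooth variety with function field $K$. We write $\bar\theta\in H^i(U,\Lambda)$ for the image of $\theta\in H^i(U,\ql)$. It vanishes exactly when $\theta$ is \emph{integral}, that is, comes from $H^i(U,\zl)$. Restricting $\bar\theta$ to the generic point gives a homomorphism
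$$
\rho:H^i(U,\ql)\longrightarrow H^i(K,\Lambda).
$$
If $U$ is affine of dimension $e$, its cohomology vanishes in degrees above $e$. In particular,
\begin{equation}\label{eq:lift}
H^e(U,\ql)\longrightarrow H^e(U,\Lambda)\quad\text{is then surjective.}
\end{equation}

\subsection{The complex of residue maps}
Let $H_a(T,A)$ denote \'etale Borel--Moore homology. For $T$ smooth of pure dimension $e$, it equals $H^{2e-a}(T,A)$. There is the niveau spectral sequence \cite{BO}
$$
E^1_{a,b}=\bigoplus_{x\in T_{(a)}}H^{a-b}(\kappa(x),A)\ \Longrightarrow\ H_{a+b}(T,A).
$$
For $x\in T_{(a)}$ the field $\kappa(x)$ has cohomological dimension $a$, so $E^1_{a,b}=0$ unless $0\leq b\leq a$. The row $b=0$ is the complex \eqref{eq:complex}. We obtain edge maps
$$
\epsilon_a:H_a(T,A)\longrightarrow\KH_a(T,A).
$$

\begin{lemma}\label{lem:KH}
\begin{enumerate}
\item\label{it:edge} The map $\epsilon_a$ is surjective for $a\leq2$. It is injective for $a\leq 1$, and the kernel of $\epsilon_2$ is the image of $\CH_1(T)\otimes A$.
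\item\label{it:loc} For $D\subset T$ closed there is a long exact sequence
$$
\KH_a(D,A)\to\KH_a(T,A)\to\KH_a(T\setminus D,A)\xrightarrow{\partial}\KH_{a-1}(D,A).
$$
Up to sign, the edge maps relate it to the localization sequence in homology.
\item\label{it:BO} If $T$ is a smooth variety of dimension $d$, then $\KH_a(T,A)=H^{d-a}(T,\mathcal H^d(A))$, where $\mathcal H^d(A)$ is the Zariski sheaf attached to $H^d(-,A)$. If $T$ is also projective, then $\KH_d(T,A)=H^d_{nr}(k(T),A)$.
\item\label{it:BK} For a field $K\supset k$, the map $H^a(K,\Z/\ell^r)\to H^a(K,\Lambda)$ is injective. There are exact sequences
$$
\KH_{a+1}(T,\Lambda)\to\KH_a(T,\Z/\ell^r)\to\KH_a(T,\Lambda).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Item \eqref{it:edge} follows from the shape of the spectral sequence. For \eqref{it:loc} see \cite[\S2]{JS}, and for \eqref{it:BO} see \cite{BO}. By the norm residue theorem \cite{voe11}, the groups $H^a(K,\Lambda)$ are divisible. Hence
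$$
0\to H^a(K,\Z/\ell^r)\to H^a(K,\Lambda)\xrightarrow{\ell^r}H^a(K,\Lambda)\to0
$$
is exact, which gives \eqref{it:BK}.
\end{proof}

By item \eqref{it:BK}, it suffices to prove Theorems \ref{thm:main} and \ref{thm:kato} with coefficients in $\Lambda$.

\subsection{Alterations}
We use the following theorem of Gabber \cite[Theorem 2.1]{IT}.

\begin{theorem}[Gabber]\label{thm:gabber}
Let $V$ be a projective variety and $W\subsetneq V$ a closed subset. There are a smooth projective variety $X$ and a generically finite surjection $f:X\to V$ of degree prime to $\ell$ such that $f^{-1}(W)$ is the support of an snc divisor.
\end{theorem}

If $V$ is smooth, Lemma \ref{lem:KH}\eqref{it:BO} gives a pullback $f^*$ on $\KH_a(-,\Lambda)$ that commutes with restriction to open subsets. It is injective, because $f_*f^*=\deg f$ by the projection formula \cite[\S\S12, 14]{rost}.

\subsection{Known consequences of the conjectures}
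A variety over a finite extension of $\F$ is also an $\F$-variety. Hence $(\mathbf C)$ passes to all finite extensions of $\F$.

\begin{proposition}\label{prop:known}
Assume $(\mathbf C)$ and let $X$ be a smooth projective variety.
\begin{enumerate}
\item\label{it:num} The Tate classes in $H^{2i}(X,\ql(i))$ are spanned by classes of cycles, and rational and numerical equivalence agree with $\Q$-coefficients.
\item\label{it:parshin} $H^m_M(X,\Q(j))=0$ for $m\neq2j$.
\item\label{it:schoen} If $\dim X=3$, a class in $H^4(X,\zl(2))$ which is algebraic with $\ql$-coefficients lies in the image of $\CH_1(X)\otimes\zl$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Tate and semi-simplicity conjectures imply that homological and numerical equivalence agree \cite[Theorem 2.9]{tate}. This gives \eqref{it:num}. Item \eqref{it:parshin} is Parshin's conjecture, which Geisser deduced from $(\mathbf C)$ in \cite[Theorem 3.3]{geisser}.

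A class as in \eqref{it:schoen} has a finite Galois orbit, since the torsion of $H^4(X,\zl(2))$ is finite. Schoen's theorem states that, if the Tate conjecture holds for divisors on surfaces over finite fields, then every integral class of degree $2\dim X-2$ with finite orbit comes from $\CH_1(X)\otimes\zl$; see \cite{schoen98} and \cite{CTS}.
\end{proof}

\section{Galois actions and approximation by Tate classes}\label{sec:galois}

This section does not use $(\mathbf C)$. Its purpose is the following result.

\begin{proposition}\label{prop:approx}
Let $X$ be a smooth projective threefold with odd second Betti number and let $\alpha\in H^3(X,\ql(2))$. There are a smooth surface $Y\subset X$ and a Tate class $t\in H^3(X\setminus Y,\ql(2))$ such that $t-\alpha|_{X\setminus Y}$ is integral.
\end{proposition}

\subsection{Monodromy}
Choose a model and a projective embedding of $X$ over $\F_q$, and a large even integer $m$. Let $B$ be the $\F_q$-variety of hypersurfaces of degree $m$ that meet $X$ transversally. Fix a geometric point of $B$, with hypersurface section $Y$, and put $\mathcal E=H^3(X\setminus Y,\ql(2))$. The Gysin sequence gives an exact sequence of representations of $\pi_1(B)$,
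$$
0\to H\to \mathcal E\to V\to0 .
$$
Here $H$ is the image of $H^3(X,\ql(2))$, and $V$ is the kernel of the surjection $H^2(Y,\ql(1))\to H^4(X,\ql(2))$. The geometric fundamental group acts trivially on $H$. The intersection form on $V$ is nondegenerate by the hard Lefschetz theorem \cite{weil2}, and $\pi_1(B)$ preserves it.

The Euler characteristic $Y\cdot c_2(X)+Y^2\cdot K_X+Y^3$ of $Y$ is even, because $m$ is. So $b_2(Y)$ is even, and
\begin{equation}\label{eq:odd}
\dim V=b_2(Y)-b_2(X)\quad\text{is odd.}
\end{equation}

Let $\Pi^0\subset\Pi\subset\operatorname{GL}(\mathcal E)$ be the images of the geometric and the arithmetic fundamental group of $B$. For $m$ large we have $\dim V\geq3$, and the Zariski closure of the image of $\Pi^0$ in $\operatorname O(V)$ contains $\SO(V)$. This is due to Deligne \cite[\S4.4]{weil2} and Katz \cite[\S2.2]{katz}. Let
$$
\mathcal G=\Hom(V,H)\rtimes\SO(V)
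$$
be the algebraic group of automorphisms of $\mathcal E$ that are the identity on $H$ and act on $V$ through $\SO(V)$.

\begin{lemma}\label{lem:open}
The group $\Pi^0$ contains an open subgroup of $\mathcal G(\ql)$.
\end{lemma}

\begin{proof}
Let $G$ be the Zariski closure of $\Pi^0$. The Lie algebra of the $\ell$-adic group $\Pi^0$ contains the derived algebra of $\operatorname{Lie}G$ \cite[Corollary II.7.9]{borel}. Since $\operatorname{Lie}\mathcal G$ is perfect, it suffices to show that $G$ contains $\Hom(V,H)$.

The intersection $G\cap\Hom(V,H)$ is stable under $\SO(V)$. So it equals $\Hom(V,H')$ for a subspace $H'\subset H$. Suppose that $H'\neq H$. The group $G$ acts on $\mathcal E/H'$ through its reductive image in $\operatorname O(V)$. Hence there is a $\Pi^0$-invariant linear form on $\mathcal E$ which is nonzero on $H$. By Poincar\'e duality it is an invariant class in $H^3(X,Y;\ql)$ with nonzero image $\beta\in H^3(X,\ql)$. The class $\beta$ is primitive, that is, $\beta|_Y=0$.

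Take a Lefschetz pencil $\tilde X\to\PP^1$ of hypersurface sections of degree $m$ \cite[Exp.\ XVII]{SGA7}. Let $T\subset\PP^1$ be a dense affine open subset over which it is smooth, and let $\mathcal Y\subset X\times T$ be the preimage of $T$. As $T$ is an affine curve, the Leray spectral sequence shows that our invariant class extends to $H^3(X\times T,\mathcal Y;\ql)$. Its image in $H^3(X\times T,\ql)$ is $\beta+\beta'$ with $\beta'\in H^2(X)\otimes H^1(T)$, and it vanishes on $\mathcal Y$. The two summands have weights $3$ and $4$, so $\beta$ itself vanishes on $\mathcal Y$. Thus the pullback of $\beta$ to $\tilde X$ is supported on finitely many fibres.

A vanishing cycle has square $\pm2$. Therefore the specialization map from $H^3$ of a singular fibre to $H^3$ of the geometric generic fibre is injective \cite[(4.3.3)]{weil1}. It follows that every primitive class in $H^3(X,\ql)$ vanishes on all fibres, and so is orthogonal to $\beta$. By hard Lefschetz the pairing on primitive classes is nondegenerate. Hence $\beta=0$, a contradiction.
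\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We keep the name $\alpha$ for its image in $H$. Let $L\subset \mathcal E$ be the lattice of integral classes. Choose a splitting $\mathcal E=H\oplus V$, which embeds $\SO(V)$ in $\mathcal G$. Let $\Omega\subset\Pi^0$ be an open subgroup of $\mathcal G(\ql)$, as in Lemma \ref{lem:open}.

By \eqref{eq:odd}, every element of $\SO(V)$ fixes a nonzero vector. The elements whose fixed space is a line form a nonempty Zariski open set. So there is $\gamma\in\Omega\cap\SO(V)$ whose fixed space in $V$ is a line. Choose a generator $y\in L$ of this line.

Let $\sigma\in\Pi$ be a Frobenius element and put $\phi_n=\sigma^{n!}|_H\oplus\operatorname{id}_V$. Since $\Pi$ is profinite, $\sigma^{n!}$ and $\phi_n$ tend to the identity. For large $n$, the element $\phi_n^{-1}\sigma^{n!}$ therefore lies in $\Omega$, and so $\phi_n\in\Pi$. Next choose $u_n\in\Hom(V,H)$ with
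$$
u_n(y)=\alpha-\sigma^{n!}\alpha\quad\text{and}\quad u_n\to0 .
$$
For large $n$ the unipotent automorphism $1+u_n$ lies in $\Omega$. Fix such an $n$ and put
$$
g=(1+u_n)\,\phi_n\,\gamma\in\Pi .
$$
Then $g$ fixes $\alpha+y$. Since $H$ has weight $-1$, the map $g-1$ is invertible on $H$. So the fixed space of $g$ is exactly the line through $\alpha+y$.

Let $g'\in\Pi$ be close to $g$. It acts on $V$ with determinant $1$, so it has the eigenvalue $1$. The rank of $g'-1$ is at least that of $g-1$. Hence the fixed space of $g'$ is a line, close to that of $g$. In particular, $g'$ fixes a vector in the open set $\alpha+L$.

By the Chebotarev density theorem \cite{serre}, we may take for $g'$ a Frobenius element at a closed point of $B$. Such an element is the Frobenius of a $k$-point $s$ of $B$, transported to the base point along a path in $B_k$. The transport respects the lattices and the maps from $H^3(X,\ql(2))$. So the hypersurface section $Y_s$ has the required property.
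\end{proof}

\section{Classes of low weight at the generic point}\label{sec:generic}

In this section we assume $(\mathbf C)$.

\begin{definition}
For a smooth variety $U$, let $\Theta^i(U)\subset H^i(U,\ql)$ be the sum of the generalized eigenspaces of Frobenius for the eigenvalues that have weight at most $2i-3$, or that are $q^{i-1}$ times a root of unity.
\end{definition}

This subspace is defined over $\ql$ and does not depend on the model of $U$. The aim of this section is the following result.

\begin{theorem}\label{thm:theta}
Let $U$ be the complement of an snc divisor in a smooth projective variety. Then $\rho(\Theta^i(U))=0$ for all $i$.
\end{theorem}

\subsection{Splitting the motive of $U$}
We work in Voevodsky's category of effective geometric motives over $k$ with $\Q$-coefficients \cite{voe00,CD}. We use its $\ell$-adic realization \cite{ivorra}, which extends the usual action of finite correspondences on \'etale cohomology. Objects and morphisms are defined over finite subfields of $k$, so realizations of morphisms commute with Frobenius.

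By Proposition \ref{prop:known}\eqref{it:num} and Jannsen's theorem \cite{jannsen}, effective Chow motives form a semi-simple category. The Frobenius of a simple motive $N$ generates a field. So its eigenvalues are conjugate over $\Q$, and the cohomology of $N$ lies in one degree, the weight of $N$. The Tate and semi-simplicity conjectures give the following:
\begin{equation}\label{eq:summand}
\parbox{0.82\textwidth}{if a simple Chow motive $N$ has a Frobenius eigenvalue in common with a Chow motive $N'$, then $N$ is a direct summand of $N'$.}
\end{equation}

\begin{lemma}\label{lem:split}
Let $U$ be as in Theorem \ref{thm:theta}.
\begin{enumerate}
\item\label{it:split} The motive $M(U)$ is a finite direct sum of shifts $N[m]$ of simple effective Chow motives.
\item\label{it:tate} The generalized eigenspaces in $H^i(U,\ql)$ for $q^{i-1}$ times a root of unity vanish on a dense open subset of $U$.
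\end{enumerate}
\end{lemma}

\begin{proof}
For smooth projective varieties $X$ and $Y$ with $\dim Y=n$, we have
$$
\Hom(M(X),M(Y)[j])=H_M^{2n+j}(X\times Y,\Q(n)).
$$
This vanishes for $j\neq0$ by Proposition \ref{prop:known}\eqref{it:parshin}. By semi-simplicity, a morphism between sums as in \eqref{it:split} is therefore the direct sum of an isomorphism and a zero map. So these sums form a triangulated subcategory. It contains $M(U)$, by the Gysin triangles.

By \eqref{eq:summand}, the summands of $M(U)$ that contribute to the eigenspaces in \eqref{it:tate} are isomorphic to $\Q(i-1)[i]$. The projection onto such a summand is an element of $H^i_M(U,\Q(i-1))$. It vanishes on a dense open subset, since $H^i_M(k(U),\Q(i-1))=0$.
\end{proof}

\begin{corollary}\label{cor:three}
Let $X$ be a smooth projective threefold and $\alpha\in H^3(X,\ql)$. Then $\bar\alpha\in H^3(X,\Lambda)$ vanishes Zariski locally on $X$. In particular, it pulls back to zero on the spectrum of any field.
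\end{corollary}

\begin{proof}
By the Bloch--Ogus theorem \cite{BO}, it suffices to show $\rho(\alpha)=0$. After blowing up a point if necessary, $b_2(X)$ is odd. Let $t$ be the Tate class of Proposition \ref{prop:approx}. As $\rho$ kills integral classes, $\rho(\alpha)=\rho(t)$. This is zero by Lemma \ref{lem:split}\eqref{it:tate}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:theta}}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
By Lemma \ref{lem:split}, we must show that $\rho$ kills $H^i(N[m])$, where $N[m]$ is a summand of $M(U)$, the motive $N$ is simple of weight $w\leq2i-3$, and $w+m=i$. Put
$$
c=w-i=-m\quad\text{and}\quad b=i-c=2i-w\geq3 .
$$
By the Gysin sequences, $c\geq0$ and every eigenvalue of weight $w$ on $H^i(U,\ql)$ has the form $q^c\pi$, where $\pi$ is an eigenvalue on $H^b$ of a stratum of the compactification. So $\pi$ is an algebraic integer of weight $b$, and a $b$-th root of $\pi$ is an algebraic integer of weight one. By Honda's theorem \cite{honda}, after enlarging $\F_q$, such a root is an eigenvalue on $H^1$ of an abelian variety, and hence on $H^1$ of a smooth projective curve $C$.

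Apply this to an eigenvalue of $N$, and let $h_1(C)$ be the summand of $M(C)$ with realization $H^1(C)$. By \eqref{eq:summand}, $N$ is a summand of $h_1(C)^{\otimes b}(c)[2c]$. Hence $N[m]$ is a summand of $h_1(C)^{\otimes b}(c)[c]$, which is a summand of the motive of
$$
P=C^b\times\mathbb G_m^c .
$$
We obtain a morphism $\varphi:M(U)\to M(P)$ such that
$$
H^i(N[m])\subset\varphi^*\big(H^1(C,\ql)^{\otimes b}\otimes H^1(\mathbb G_m,\ql)^{\otimes c}\big).
$$
Since $b\geq3$, every element $\theta$ of the tensor product is a sum of cup products $\theta_1\cup\theta_2$, where $\theta_1$ is pulled back from $H^3(C^3,\ql)$ and $\theta_2$ comes from $H^{i-3}(P,\zl)$. By Corollary \ref{cor:three}, $\bar\theta$ pulls back to zero at every point of $P$ with values in a field.

Let $K=k(U)$. The limit of the groups $\Hom(M(U'),M(P))$ over the dense open subsets $U'\subset U$ is the zeroth Suslin homology of $P_K$, tensored with $\Q$ \cite[\S3.2]{voe00}. It is generated by closed points. So, after shrinking $U$ and multiplying $\varphi$ by a nonzero integer, $\varphi$ is a finite correspondence. Write its generic fibre as $\sum n_j[z_j]$. Then
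$$
\rho(\varphi^*\theta)=\sum_j n_j\operatorname{Cor}_{\kappa(z_j)/K}\big(z_j^*\bar\theta\big)=0 . \qedhere
$$
\end{proof}

\section{Unramified classes of top degree}\label{sec:top}

\subsection{Good triples}
Strata of dimension three need special care. We deal with them by the choice of an ample divisor.

\begin{definition}
A \emph{good triple} $(X,E,Z)$ consists of a smooth projective variety $X$, an snc divisor $E$, and a smooth ample divisor $Z$ with the following properties.
\begin{enumerate}
\item $Z$ meets every stratum of $(X,E)$ transversally.
\item For every stratum $S$ of dimension three, $\Pic(S\cap Z)\otimes\zl$ and $\CH_1(S)\otimes\zl$ have the same image in $H^4(S,\zl(2))$.
\end{enumerate}
Its dimension is $\dim X$, and its \emph{complement} is the affine variety $X\setminus(E\cup Z)$.
\end{definition}

If $X$ is a point, both divisors are understood to be empty.

\begin{lemma}\label{lem:good}
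For every snc divisor $E$ on a smooth projective variety $X$, there is a good triple $(X,E,Z)$.
\end{lemma}

\begin{proof}
We first smooth the one-cycles on a three-dimensional stratum $S$, as in Kleiman's method \cite{kleiman}. We claim that $\CH_1(S)$ is generated by the classes $c_2(\mathcal F)$ of vector bundles whose global sections generate their $1$-jets. Products of two divisor classes lie in the subgroup so generated, as one sees from sums of two very ample line bundles. Modulo such products, $c_2$ is unchanged by twisting, so the subgroup contains $c_2$ of every vector bundle. For an integral curve $\Gamma\subset S$, we can write $[\mathcal O_\Gamma]=[\mathcal F]-n[\mathcal O(-m)]$ in $K_0(S)$, with $\mathcal F$ a vector bundle. Since $c_2(\mathcal O_\Gamma)=-[\Gamma]$ by \cite[Example 15.3.1]{fulton}, the claim follows.

Let $\mathcal F$ be such a bundle, of rank $r\geq2$. A matrix of size $r\times(r-1)$ drops rank by one in codimension $2$ and by two in codimension $6$. Because $1$-jets are generated, a dimension count shows that a general map $\mathcal O_S^{r-1}\to\mathcal F$ is transversal to these rank loci, on $S$ and on every stratum contained in $S$. Its degeneracy locus is thus a smooth curve of class $c_2(\mathcal F)$, transversal to the smaller strata. It also avoids any given closed subset of dimension at most one.

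The groups $H^4(S,\zl(2))$ are finitely generated. Choosing curves one after the other, we find a disjoint union $C\subset X$ of curves as above such that, for each three-dimensional stratum $S$, the components of $C$ in $S$ generate the image of $\CH_1(S)\otimes\zl$. For any stratum $T$, the scheme $C\cap T$ is smooth. It is empty if $\dim T\leq1$ and finite if $\dim T=2$. So its components have dimension less than $\frac12\dim T$.

For $m$ large, the maps $H^0(X,\mathcal I_C(m))\to H^0(T,\mathcal I_{C\cap T}(m))$ are surjective. By the Bertini theorem of Altman and Kleiman \cite[Theorem 7]{AK}, a general hypersurface section $Z$ of large degree containing $C$ meets every stratum transversally.
\end{proof}

Let $(X,E,Z)$ be a good triple of dimension $e$ with complement $U$. Suppose that $E=E'+E_1$, where $E_1$ is a component of $E$. Then
\begin{equation}\label{eq:triples}
(X,E',Z)\quad\text{and}\quad(E_1,E'\cap E_1,Z\cap E_1)
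\end{equation}
are good triples. Denote their complements by $U'$ and $D$, so that $U=U'\setminus D$. As $U'$ is affine, the Gysin sequence
\begin{equation}\label{eq:gysin}
H^e(U')\longrightarrow H^e(U)\xrightarrow{\ \partial\ }H^{e-1}(D)(-1)\longrightarrow0
\end{equation}
is exact, with coefficients in $\ql$ or in $\Lambda$. Passing to generalized eigenspaces gives
\begin{equation}\label{eq:onto}
\partial\,\Theta^e(U)=\Theta^{e-1}(D).
\end{equation}

\subsection{Lifting to classes of low weight}

\begin{proposition}\label{prop:lift}
Assume $(\mathbf C)$. Let $(X,E,Z)$ be a good triple of dimension $e$ with complement $U$ and function field $K$. Let $\alpha\in H^e(U,\Lambda)$ have image $\alpha_K\in H^e(K,\Lambda)$. Suppose that $\alpha_K=0$, or that $e\geq3$ and $\alpha_K$ has zero residue along every prime divisor of $X$. Then $\alpha=\bar\theta$ for some $\theta\in\Theta^e(U)$.
\end{proposition}

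\begin{proof}
We argue by induction on $e$ and, for fixed $e$, on the number of components of $E$.

Suppose first that $E$ is not empty, and use the notation of \eqref{eq:triples}. Under either hypothesis, $\partial\alpha\in H^{e-1}(D,\Lambda)$ vanishes at the generic point of $D$. By induction it comes from $\Theta^{e-1}(D)$. By \eqref{eq:onto}, there is $\theta_1\in\Theta^e(U)$ with $\partial\bar\theta_1=\partial\alpha$. Then $\alpha-\bar\theta_1$ extends to a class $\alpha'\in H^e(U',\Lambda)$. By Theorem \ref{thm:theta}, $\alpha'_K=\alpha_K$. So $\alpha'$ satisfies the hypothesis, and by induction it comes from $\Theta^e(U')$. This proves the assertion for $\alpha$.

It remains to treat $U=X\setminus Z$.

\emph{The case $e\leq1$.} The map $H^e(U,\Lambda)\to H^e(K,\Lambda)$ is injective, so $\alpha=0$.

\emph{The case $e=2$.} The Brauer group of $U$ injects into that of $K$. By the Kummer sequence, $\alpha$ comes from $\Pic(U)\otimes\ql$. The image of this group lies in $\Theta^2(U)$.

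\emph{The case $e=3$.} By \eqref{eq:lift}, we can write $\alpha=\bar\theta$ with $\theta\in H^3(U,\ql(2))$. Let $\iota:Z\to X$ be the inclusion. The residue $\partial\alpha\in H^2(Z,\Lambda(1))$ vanishes at the generic point of $Z$. As in the previous case, it comes from $\Pic(Z)\otimes\ql$. Hence
$$
\partial\theta=y+v\quad\text{in }H^2(Z,\ql(1)),
$$
where $y$ comes from $\Pic(Z)\otimes\ql$ and $v\in H^2(Z,\zl(1))$. Since $\iota_*\partial\theta=0$, the class $\iota_*v\in H^4(X,\zl(2))$ is algebraic with $\ql$-coefficients. By Proposition \ref{prop:known}\eqref{it:schoen}, it comes from $\CH_1(X)\otimes\zl$. As the triple is good, there is $y'\in\Pic(Z)\otimes\zl$ with $\iota_*v=\iota_*y'$ in integral cohomology.

The integral Gysin sequence now gives $u\in H^3(U,\zl(2))$ with $\partial u=v-y'$. Replacing $\theta$ by $\theta-u$ does not change $\alpha$, and it turns $\partial\theta$ into the algebraic class $y+y'\in\Theta^2(Z)$. The kernel of $\partial$ comes from $H^3(X,\ql)$, which has weight $3$, so it lies in $\Theta^3(U)$. Therefore $\theta\in\Theta^3(U)$.

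\emph{The case $e\geq4$.} The weights of $H^e(U,\ql)$ are $e$ and $e+1$, and $e+1\leq2e-3$. So $\Theta^e(U)=H^e(U,\ql)$, and we conclude by \eqref{eq:lift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:KH}\eqref{it:BK}, it suffices to show that every $\alpha\in H^d_{nr}(K,\Lambda)$ is zero. Choose a projective model $V$ of $K$ and a closed subset $W\subsetneq V$ such that $\alpha$ extends to $V\setminus W$. Let $f:X\to V$ be as in Theorem \ref{thm:gabber} and put $E=f^{-1}(W)$. By Lemma \ref{lem:good} there is a good triple $(X,E,Z)$. Let $U$ be its complement.

The class $f^*\alpha\in H^d(U,\Lambda)$ has zero residue along every prime divisor of $X$, because $\alpha$ is unramified. Since $d\geq3$, it comes from $\Theta^d(U)$ by Proposition \ref{prop:lift}. By Theorem \ref{thm:theta}, it vanishes in $H^d(k(X),\Lambda)$. Corestriction gives $\deg(f)\,\alpha=0$. As $\deg f$ is prime to $\ell$, we get $\alpha=0$.
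\end{proof}

\section{Exactness in lower degrees}\label{sec:lower}

In this section we assume $(\mathbf C)$. Coefficients that are not displayed are $\Lambda$.

\subsection{Complements of good triples}

\begin{proposition}\label{prop:affine}
Suppose that Theorem \ref{thm:kato} holds in dimension at most $e$. Let $U$ be the complement of a good triple $(X,E,Z)$ of dimension $e$. Then $\KH_a(U)=0$ for $a<e$, and $\epsilon_e:H^e(U)\to\KH_e(U)$ is surjective.
\end{proposition}

\begin{proof}
Suppose first that $E$ is empty. Since $U$ is affine, $H_a(U)=0$ for $a<e$. So it suffices to show that $\epsilon_a:H_a(U)\to\KH_a(U)$ is surjective for all $a$. For $a\leq2$ this is Lemma \ref{lem:KH}\eqref{it:edge}. For $a\geq4$, the groups $\KH_a(X)$ and $\KH_{a-1}(Z)$ vanish by assumption, and hence so does $\KH_a(U)$.

Now let $\xi\in\KH_3(U)$, where we may assume $e\geq3$. Write $\partial\xi=\epsilon_2(h)$ with $h\in H_2(Z)$. The pushforward of $h$ to $X$ lies in the kernel of $\epsilon_2$. So it is the image of an algebraic class in $H_2(X,\ql)$. Every such class is the pushforward of an algebraic class in $H_2(Z,\ql)$. For $e=3$ this holds because the triple is good. For $e\geq4$ it follows from the weak Lefschetz isomorphism $H_2(Z,\ql)\simeq H_2(X,\ql)$ and the Tate conjecture for $Z$.

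We can therefore change $h$, without changing $\epsilon_2(h)$, so that its pushforward to $X$ is zero. Then $h$ is the boundary of some $u\in H_3(U)$. For a suitable sign, $\xi\pm\epsilon_3(u)$ has zero boundary and so comes from $\KH_3(X)=0$. Thus $\epsilon_3$ is surjective.

For nonempty $E$, we use induction on $e$ and on the number of components of $E$, with the notation of \eqref{eq:triples}. In the exact sequence
$$
\KH_a(U')\longrightarrow\KH_a(U)\longrightarrow\KH_{a-1}(D),
$$
the outer terms vanish for $a<e$. For $a=e$, the sequence \eqref{eq:gysin} maps to this one, and the outer maps are surjective by induction. Since $H^e(U)\to H^{e-1}(D)$ is surjective, so is the middle map.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kato}}

\begin{proof}[Proof of Theorem \ref{thm:kato}]
By Lemma \ref{lem:KH}\eqref{it:BK}, we may take $A=\Lambda$. We use induction on $d=\dim X$. The case $a>d$ is trivial, and the case $a=d$ follows from Theorem \ref{thm:main} and Lemma \ref{lem:KH}\eqref{it:BO}. So let $3\leq a<d$ and $\xi\in\KH_a(X)$.

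The class $\xi$ vanishes outside a closed subset of dimension at most $a$. By Theorem \ref{thm:gabber} and the remark following it, we may replace $X$ by an alteration and assume that $\xi$ vanishes outside an snc divisor $E$. Choose a good triple $(X,E,Z)$. We claim that the restriction
\begin{equation}\label{eq:inj}
\KH_a(X\setminus Z)\longrightarrow\KH_a(X\setminus(E\cup Z))
\end{equation}
is injective.

We remove one component of $E$ at a time. In the notation of \eqref{eq:triples}, we must show that the boundary map $\KH_{a+1}(U)\to\KH_a(D)$ is surjective. Proposition \ref{prop:affine} applies to $D$, which has dimension $d-1$. If $a<d-1$, it gives $\KH_a(D)=0$. If $a=d-1$, it shows together with \eqref{eq:gysin} that the composition
$$
H^d(U)\longrightarrow H^{d-1}(D)\longrightarrow\KH_{d-1}(D)
$$
is surjective. Up to sign, this composition factors through the boundary map. This proves the claim.

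By \eqref{eq:inj}, $\xi$ vanishes on $X\setminus Z$. So it comes from $\KH_a(Z)$, which is zero by induction.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:hasse} and \ref{cor:cycles}}

\begin{proof}[Proof of Corollary \ref{cor:hasse}]
The norm residue isomorphism $K^M_d(K)/\ell^r\simeq H^d(K,\Z/\ell^r)$ takes tame symbols to residues. So the first item is a restatement of Theorem \ref{thm:main}. The residue field of a divisorial valuation is finitely generated of transcendence degree $d-1$ over $k$. The second item therefore follows by applying Theorem \ref{thm:main} repeatedly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cycles}]
Let $\pi$ be the morphism from the \'etale to the Zariski site of $X$, and put $A=\mu_{\ell^r}^{\otimes d-1}$. The sheaves $R^b\pi_*A$ vanish for $b>d$. By the Beilinson--Lichtenbaum theorem \cite{GL,voe11}, the motivic complex $\Z/\ell^r(d-1)$ is $\tau_{\leq d-1}R\pi_*A$. We get an exact triangle
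$$
\Z/\ell^r(d-1)\longrightarrow R\pi_*A\longrightarrow\mathcal H^d(A)[-d].
$$
By Lemma \ref{lem:KH}\eqref{it:BO}, its cohomology sequence reads
$$
\KH_{2d-m+1}(X,A)\to H^m_M(X,\Z/\ell^r(d-1))\to H^m(X,A)\to\KH_{2d-m}(X,A).
$$
Theorem \ref{thm:kato} gives the first assertion.

For $j\geq0$, the group $\CH^{d-1}(X,j+1)$ is torsion by Proposition \ref{prop:known}\eqref{it:parshin}, so its tensor product with $\Lambda$ vanishes. Hence
$$
\CH^{d-1}(X,j)[\ell^\infty]\simeq H_M^{2d-3-j}(X,\Lambda(d-1)),
$$
and the second assertion follows from the first by passing to the limit over $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A.~Altman and S.~Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979).

\bibitem{AS} A.~Auel and V.~Suresh, \emph{Failure of the local-global principle for isotropy of quadratic forms over function fields}, Algebra Number Theory \textbf{18} (2024).

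\bibitem{BS} S.~Balkan and S.~Schreieder, \emph{Cycle conjectures and birational invariants over finite fields}, arXiv preprint (2024).

\bibitem{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{7} (1974).

\bibitem{borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{CT02} J.-L.~Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, with an appendix by O.~Gabber, Enseign. Math. \textbf{48} (2002).

\bibitem{CTK} J.-L.~Colliot-Th\'el\`ene and B.~Kahn, \emph{Cycles de codimension $2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory \textbf{11} (2013).

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and T.~Szamuely, \emph{Autour de la conjecture de Tate \`a coefficients $\zl$ pour les vari\'et\'es sur les corps finis}, in: The geometry of algebraic cycles, Clay Math. Proc. \textbf{9} (2010).

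\bibitem{weil1} P.~Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES \textbf{43} (1974).

\bibitem{weil2} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{geisser} T.~Geisser, \emph{Tate's conjecture, algebraic cycles and rational $K$-theory in characteristic $p$}, K-Theory \textbf{13} (1998).

\bibitem{GL} T.~Geisser and M.~Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. \textbf{530} (2001).

\bibitem{honda} T.~Honda, \emph{Isogeny classes of abelian varieties over finite fields}, J. Math. Soc. Japan \textbf{20} (1968).

\bibitem{IT} L.~Illusie and M.~Temkin, \emph{Gabber's modification theorem (log smooth case)}, Expos\'e X in: Ast\'erisque \textbf{363--364} (2014).

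\bibitem{ivorra} F.~Ivorra, \emph{R\'ealisation $\ell$-adique des motifs triangul\'es g\'eom\'etriques I}, Doc. Math. \textbf{12} (2007).

\bibitem{jannsen} U.~Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992).

\bibitem{JS} U.~Jannsen and S.~Saito, \emph{Kato homology of arithmetic schemes and higher class field theory over local fields}, Doc. Math., Extra Volume Kato (2003).

\bibitem{kato} K.~Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine Angew. Math. \textbf{366} (1986).

\bibitem{katz} N.~Katz, \emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

\bibitem{KS} M.~Kerz and S.~Saito, \emph{Cohomological Hasse principle and motivic cohomology for arithmetic schemes}, Publ. Math. IH\'ES \textbf{115} (2012).

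\bibitem{kleiman} S.~Kleiman, \emph{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem{milne86} J.~S.~Milne, \emph{Values of zeta functions of varieties over finite fields}, Amer. J. Math. \textbf{108} (1986).

\bibitem{milne94} J.~S.~Milne, \emph{Motives over finite fields}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1 (1994).

\bibitem{PS} R.~Parimala and V.~Suresh, \emph{Degree $3$ cohomology of function fields of surfaces}, Int. Math. Res. Not. (2016).

\bibitem{rost} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996).

\bibitem{SS} F.~Scavia and F.~Suzuki, \emph{Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.

\bibitem{schoen98} C.~Schoen, \emph{An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. \textbf{311} (1998).

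\bibitem{schoen99} C.~Schoen, \emph{On the image of the $l$-adic Abel--Jacobi map for a variety over the algebraic closure of a finite field}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{serre} J.-P.~Serre, \emph{Zeta and $L$ functions}, in: Arithmetical algebraic geometry, Harper \& Row, 1965.

\bibitem{tate} J.~Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1 (1994).

\bibitem{voe00} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143} (2000).

\bibitem{voe11} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011).

\end{thebibliography}
\end{document}
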